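\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{MT}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\St}{\mathscr S}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
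\newcommand{\W}{\mathcal W}
\newcommand{\zero}{\mathbf 0}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Derived Equivalence of Plane Partitions of Rectangles and Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proctor proved that the rectangle and the trapezoid have equally many plane partitions of each height. We prove that, for every height, the two lattices of plane partitions are derived equivalent. The equivalence is built on the $K$-jeu-de-taquin bijection of Hamaker, Patrias, Pechenik and Williams, and it commutes with the Serre functor, a homological form of rowmotion. We then show that the lattices of plane partitions of trapezoids, and of the root posets of types $A$ and $B$, are fractionally Calabi--Yau at every height. Our main tools are a lift of toggles to reflection functors and a family of patterns in increasing tableaux that survive $K$-jeu-de-taquin.
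\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given an order ideal $I$ of a finite poset, exactly one order ideal has as its maximal elements the minimal elements outside $I$. Passing from the first ideal to the second is called \emph{rowmotion}. This operation goes back at least to Brouwer and Schrijver \cite{BS74}. It was factored into toggles by Cameron and Fon-Der-Flaass \cite{CF95} and named by Striker and Williams \cite{SW12}.

Three families of posets will concern us, each ordered as a subset of $\mathbb Z^2$:
\begin{itemize}
\item the \emph{rectangle} $\R(a,b)=[a]\times[b]$,
\item the \emph{trapezoid} $\T(a,b)=\{(i,j):1\le i\le a,\ i\le j\le a+b-i\}$, where $a\le b$,
\item the \emph{staircase} $\St(n)=\{(i,j):i,j\ge1,\ i+j\le n+1\}$.
\end{itemize}
The posets $\St(n)$ and $\T(n,n)$ are dual to the root posets of types $A_n$ and $B_n$. For a poset $\lambda$, let $\PP^m(\lambda)$ be the lattice of \emph{plane partitions of height $m$}, that is, of order-preserving maps $\lambda\to\{0,\dots,m\}$.

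Proctor \cite{Pro83} showed that $\PP^m(\R(a,b))$ and $\PP^m(\T(a,b))$ have the same size, and Hamaker, Patrias, Pechenik and Williams \cite{HPPW} found a bijection $\varphi$ between them. Hopkins \cite{Hop} conjectured that the resemblance between the two posets goes much further. Dao, Wellman, Yost-Wolff and Zhang \cite{DWYZ} proved that $\varphi$ commutes with rowmotion when $m=1$. They also observed two failures at larger heights. The map $\varphi$ does not commute with piecewise-linear rowmotion, and ordinary rowmotion on the two lattices can have different orbit structures. Johnson and Liu \cite{JL} later found a different bijection that does commute with piecewise-linear rowmotion.

The two lattices are not isomorphic in general, and one may ask how much of their order structure they share. The bounded derived category $D^b(L)$ of the incidence algebra of a lattice $L$ is a natural place to look. It carries a canonical autoequivalence, the \emph{Serre functor} $\nu$. When $L$ is distributive, rowmotion is the leading term of $\nu$ \cite{IM22,MTY}. Our main result is that the two derived categories agree.

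\begin{MT}
Over any field, and for all $a\le b$ and $m\ge1$, there is an equivalence of triangulated categories
\[D^b\big(\PP^m(\R(a,b))\big)\simeq D^b\big(\PP^m(\T(a,b))\big).\]
\end{MT}

Proctor's identity follows by comparing ranks of Grothendieck groups. Every equivalence commutes with Serre functors, so the equivariance of \cite{DWYZ} has an analogue at all heights once rowmotion is replaced by $\nu$. Our second result shows that $\nu$ is also periodic.

\begin{theorem}\label{thm:CY}
Let $m\ge1$.
\begin{enumerate}
\item On $D^b(\PP^m(\T(a,b)))$, as on $D^b(\PP^m(\R(a,b)))$, we have $\nu^{a+b+m}\cong[abm]$.
\item On $D^b(\PP^m(\St(n)))$ we have $\nu^{n+1+m}\cong\delta\,[m\binom{n+1}{2}]$, where $\delta$ is the involution induced by transposing $\St(n)$.
\end{enumerate}
\end{theorem}

A category in which a power of $\nu$ is a shift is called \emph{fractionally Calabi--Yau}. Chapoton \cite{Cha25} proposed that product formulas in enumeration come from posets with this property, and he listed plane partitions in a box and their symmetry classes among the candidates. The property was proved for Tamari lattices by Rognerud \cite{Rog21} and for Cambrian lattices by Kleinau \cite{Kle}. For rectangles with $m=1$ it is a theorem of Gottesman \cite{Got}, building on Y{\i}ld{\i}r{\i}m \cite{Yil}. For staircases with $m=1$ the lattice consists of Dyck paths; see \cite{Cha25} and the work of Pan \cite{Pan} on that case.

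Both theorems have consequences that can be stated with matrices alone. The zeta matrix $Z$ of $L$ is the Gram matrix of the Euler form of $D^b(L)$. The \emph{Coxeter matrix} $C=-Z^{-1}Z^{\mathsf t}$ records, up to sign, the action of $\nu$ on the Grothendieck group.

\begin{corollary}
The zeta matrices of $\PP^m(\R(a,b))$ and $\PP^m(\T(a,b))$ are congruent over $\mathbb Z$. Their Coxeter matrices are conjugate and satisfy $C^{a+b+m}=\pm1$. The Coxeter matrix of $\PP^m(\St(n))$ satisfies $C^{2(n+1+m)}=1$.
\end{corollary}

\begin{example}
For $m=1$, the lattices of $\R(2,2)$ and $\T(2,2)$ have rank sizes $1,1,2,1,1$ and $1,1,1,2,1$. Both are derived equivalent to a Dynkin quiver of type $D_6$, and $\nu^5\cong[4]$. The lattice of $\St(2)$ gives type $D_5$, where $\nu^4$ is $[3]$ composed with the diagram automorphism.
\end{example}

The proofs pass back and forth between tableaux and derived categories. We lift each toggle to a derived equivalence between two quotients of the incidence algebra. These lifts are modelled on the reflection functors of \cite{BGP}, and they are close relatives of the equivalences of Chapoton, Ladkani and Rognerud \cite{CLR}. A lifted toggle acts like the combinatorial one up to an error term. The error is invisible to any property of tableaux that is \emph{monotone}, meaning that it cannot be lost by giving a label to more boxes. We therefore need monotone invariants of $K$-jeu-de-taquin. Ours are a refinement, suited to this purpose, of the invariance of minimal ideals proved in \cite{DWYZ} with the Hecke permutations of \cite{BS16}. Pechenik's theorem on frames \cite{Pec17} is in the same spirit. The induction that proves Theorem~\ref{thm:CY} is modelled on Haiman's treatment of promotion \cite{Hai92}.

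Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:toggles} constructs the reflection functors, and Section~\ref{sec:patterns} constructs the monotone invariants. The Main Theorem is proved in Section~\ref{sec:main} and Theorem~\ref{thm:CY} in Section~\ref{sec:period}. Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and increasing tableaux}\label{sub:tab}
Let $J(Q)$ be the lattice of order ideals of a finite poset $Q$. The \emph{toggle} $\tau_u$ adds $u\in Q$ to an ideal or removes it when the result is an ideal, and otherwise does nothing. We use the words \emph{up-set} and \emph{down-set} for subsets of the lattice, and write $\overline\Z$ for the complement of such a subset $\Z$.

Let $\lambda$ be a graded poset with ranks $1,\dots,\rho$, and put $q=m+\rho$. We call the elements of $\lambda$ boxes. Let $\Inc^q(\lambda)$ be the set of \emph{increasing tableaux}, the strictly increasing maps $\lambda\to[q]$, ordered entrywise. Subtracting ranks identifies it with $\PP^m(\lambda)$. Put
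\[Q=\{(p,i):p\in\lambda,\ \rk p\le i<\rk p+m\},\]
with covers $(p,i)\lessdot(p,i+1)$, and $(p',i+1)\lessdot(p,i)$ for $p\lessdot p'$. Then $Q\cong\lambda^{\rm op}\times[m]$, and $T\mapsto\{(p,i):T(p)>i\}$ identifies $\Inc^q(\lambda)$ with $J(Q)$.

For $1\le i\le q-1$, the elements $(p,i)$ form \emph{layer} $i$. No two of them are adjacent. Adding one of them to an ideal changes a single entry $i$ to $i+1$, which we call \emph{raising an $i$}. The product of the toggles in layer $i$ is the $K$-Bender--Knuth involution $\BK_i$ of \cite{DPS17}. It changes an entry $i$ to $i+1$ unless a larger box holds $i+1$, and an entry $i+1$ to $i$ unless a smaller box holds $i$.

\subsection{The bijection $\varphi$}\label{sub:phi}
Let $2\le a\le b$, and put
\[\Lambda=\{(i,j):1\le i\le a,\ i\le j\le a+b-1\},\qquad \Delta=\{(i,j)\in\Lambda:j<a\}.\]
The shifted diagram $\Lambda$ is graded. It contains $\T(a,b)$ as an ideal, and $\Lambda\setminus\Delta\cong\R(a,b)$. The ideal $\Delta$ has $r=2a-3$ ranks.

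For $T\in\Inc^\ell(\R(a,b))$, let $\widehat T\in\Inc^{r+\ell}(\Lambda)$ equal the rank on $\Delta$ and $T+r$ elsewhere. Put
\[\sigma_j=\BK_{j+1}\BK_{j+2}\cdots\BK_{j+r},\qquad \sigma=\sigma_{\ell-1}\cdots\sigma_1\sigma_0 .\]
The involutions $\BK_i$ and $\BK_{i'}$ commute when $|i-i'|>1$. After reordering its factors, $\sigma$ first moves the boxes labelled $r$ outward through $T$, then those labelled $r-1$, and so on. Each of these moves is a $K$-jeu-de-taquin slide in the sense of \cite{TY09}. So the entries of $\sigma\widehat T$ that are at most $\ell$ form the rectification $\varphi(T)$ considered in \cite{HPPW}.

\begin{theorem}[\cite{HPPW}; see also {\cite[Section 3]{DWYZ}}]\label{thm:HPPW}
The tableau $\varphi(T)$ has shape $\T(a,b)$, and $\varphi:\Inc^\ell(\R(a,b))\to\Inc^\ell(\T(a,b))$ is a bijection.
\end{theorem}

\subsection{Derived categories}
Fix a field $\Bbbk$. Our algebras are finite-dimensional $\Bbbk$-linear categories $A$ whose objects form a finite poset $L$, with $A(x,x)=\Bbbk$ and with $A(x,y)=0$ unless $x\le y$. Modules are covariant functors. Write $S_x$ for the simple module at $x$ and $P_x=A(x,-)$ for the projective, so that $\Hom(P_y,P_x)=A(x,y)$. The Serre functor $\nu$ of $D^b(A)$ sends $P_x$ to the injective at $x$. All functors between derived categories are $\Bbbk$-linear triangle functors. We write $F\approx G$ if $F\cong G[n]$ for some $n$.

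For $\Z\subseteq L$, let $\gen\Z$ be the thick subcategory generated by the $P_x$ with $x\in\Z$. Orthogonals are taken with respect to morphisms of all degrees. The following facts are standard; see \cite{BK89}.
\begin{enumerate}
\item[(D1)] The subcategory $\gen\Z$ is admissible and is equivalent to $D^b(A|_\Z)$. Its right orthogonal $\gen\Z^\perp$ is generated by the $S_x$ with $x\notin\Z$. Also $\gen{\Z\cap\Z'}=\gen\Z\cap\gen{\Z'}$.
\item[(D2)] If $\Z$ is an up-set, then $\gen{\overline\Z}={}^\perp\gen\Z$ and $\gen\Z=\gen{\overline\Z}^\perp$.
\item[(D3)] If $\mathcal A$ is admissible, then $\nu({}^\perp\mathcal A)=\mathcal A^\perp$ and ${}^{\perp\perp}\mathcal A=\nu^{-1}\mathcal A$.
\end{enumerate}
We use two further theorems. A tilting complex induces a derived equivalence with its endomorphism algebra, sending its summands to the projectives \cite{Ric89}. Every derived equivalence between algebras without oriented cycles is given by a two-sided tilting complex \cite{Chen16}.

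\begin{lemma}\label{lem:quot}
Let $\Z\subseteq\Z'\subseteq L$, and suppose that $\X=\Z'\setminus\Z$ is an interval of $L$. Then $\gen{\Z'}/\gen\Z\simeq\gen\X$.
\end{lemma}
\begin{proof}
Let $\Z_+$ consist of the elements of $\Z$ that lie above some element of $\X$, and put $\Z_-=\Z\setminus\Z_+$. Since $\X$ is an interval, both $\Z_+$ and $\Z_+\cup\X$ are up-sets of $\Z'$. By (D2), $\gen{\Z'}$ has a semiorthogonal decomposition into $\gen{\Z_+}$, $\gen\X$ and $\gen{\Z_-}$. The quotient by the two outer terms is the middle term.
\end{proof}

\section{Toggles and Reflection Functors}\label{sec:toggles}

Until Section~\ref{sub:rules}, $Q$ is an arbitrary finite poset.

\subsection{Slopes}
\begin{definition}
A \emph{slope} on $Q$ is a function $g:Q\to\mathbb Z$ with $g(w)-g(v)\in\{0,1\}$ for each edge $v\lessdot w$. The edge is \emph{steep} if the difference is $1$. For $I,J\in J(Q)$, write $I\preceq J$ if $I\subseteq J$ and $J\setminus I$ contains no steep edge. The algebra $A_g$ has objects $J(Q)$ and a basis of morphisms $e_{IJ}$, one for each relation $I\preceq J$. The composite of $e_{IJ}$ and $e_{JK}$ is $e_{IK}$ if $I\preceq K$, and is $0$ otherwise. Put $\D_g=D^b(A_g)$.
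\end{definition}

A constant slope gives the incidence algebra of $J(Q)$, and $A_{g+1}=A_g$ for every $g$. The restriction of $A_g$ to an interval $[I,J]$ is the algebra of the poset $J\setminus I$ with the restricted slope.

The next lemma lets us compare functors by their effect on subcategories. Its last step is the argument of \cite{Rog21} for bounded posets.

\begin{lemma}\label{lem:rigid}
Let $F$ and $G$ be fully faithful functors from $\D_g$ to a common triangulated category. If $F\gen\Z=G\gen\Z$ for all up-sets $\Z$, or for all down-sets $\Z$, then $F\approx G$.
\end{lemma}
\begin{proof}
The functors have the same image, so $\Theta=G^{-1}F$ is an autoequivalence. By (D2), it preserves $\gen\Z$ for every up-set $\Z$. If $I$ is minimal in $\Z$, then $S_I$ generates $\gen\Z\cap\gen{\Z\setminus\{I\}}^\perp$. Hence $\Theta S_I\cong S_I[n_I]$ for some $n_I$. When $J$ covers $I$, the space $\mathrm{Ext}^\bullet(S_I,S_J)$ is nonzero and lies in degree $1$, so $n_I=n_J$. After a shift, $\Theta$ therefore fixes every simple module. It then preserves the module category and fixes every $P_I$.

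By \cite{Chen16}, $\Theta$ is the twist by an automorphism of $A_g$ that fixes the objects. This automorphism multiplies each arrow $e_{I,I\cup u}$ by a scalar. The two paths around a square $I$, $I\cup u$, $I\cup v$, $I\cup\{u,v\}$ are equal and nonzero in $A_g$. Any two maximal chains from $\emptyset$ to a given ideal are connected by such squares. So the product of the scalars along a chain depends only on its endpoint, and the automorphism is inner.
\end{proof}

\subsection{Lifting a toggle}
Suppose that $g$ and $g'=g+1_u$ are both slopes. Then the edges above $u$ are steep for $g$ and the edges below $u$ are not, while for $g'$ the opposite holds.

\begin{theorem}\label{thm:reflect}
There is an equivalence $R_u:\D_g\to\D_{g'}$ such that $R_u\gen\Z=\gen{\tau_u\Z}$ for every $\Z\subseteq J(Q)$ that is closed under adding $u$.
\end{theorem}
\begin{proof}
Write $A=A_g$. Give each ideal $I$ a type:
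\begin{center}
\begin{tabular}{ll}
type 0: $u\notin I$ and $u$ cannot be added;& type 1: $u$ can be added;\\
type 2: $u$ can be removed;& type 3: $u\in I$ and $u$ cannot be removed.
\end{tabular}
\end{center}
The type weakly increases with $I$. Put $I^\circ=I\cup u$ in type 1 and $I^\circ=I$ in the other types. Put $I^-=I\setminus u$ in type 2. Define
\[X_I=\begin{cases}(P_I\to P_{I^-})\text{ in degrees }0,1&\text{if $I$ has type 2},\\ P_{I^\circ}&\text{otherwise.}\end{cases}\]
These complexes generate $\D_g$. Looking at the edges at $u$ gives two facts.
\begin{enumerate}
\item[(a)] Let $I$ have type 2. The map $A(I,J)\to A(I^-,J)$ is bijective if $J$ has type 0 or 2. Its target is zero if $J$ has type 3.
\item[(b)] Let $J$ have type 2. The map $A(I,J^-)\to A(I,J)$ is bijective if $I$ has type 0, 1 or 3. Its source is zero if $I$ has type 2.
\end{enumerate}

We compute $\Hom^\bullet(X_J,X_I)$. If neither ideal has type 2, it is $A(I^\circ,J^\circ)$. If only $I$ has type 2, it is computed by $A(I,J^\circ)\to A(I^-,J^\circ)$. By (a), this gives $A(I,J)$ when $J$ has type 3, and zero otherwise. If only $J$ has type 2, it is computed by $A(I^\circ,J^-)\to A(I^\circ,J)$. By (b), this gives $A(I^\circ,J)$ when $I$ has type 1, and zero otherwise. If both have type 2, it is computed by $A(I,J)\oplus A(I^-,J^-)\to A(I^-,J)$, where each summand maps bijectively.

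In every case $\Hom^\bullet(X_J,X_I)$ lies in degree $0$. It vanishes if the types of $(I,J)$ are $(0,2)$ or $(2,1)$. Otherwise, taking degree $0$ components identifies it with $A(I^\circ,J^\circ)$.

We claim that this space is nonzero exactly when $A_{g'}(I,J)$ is.
\begin{itemize}
\item If $I$ has larger type than $J$, both vanish.
\item For types $(0,2)$ and $(0,3)$ both vanish. Indeed, if $I\subseteq J$ then $J\setminus I$ contains an edge below $u$, and in the second case also an edge above $u$.
\item For types $(1,2)$ and $(1,3)$, we have $I\preceq J$ for $g'$ exactly when $I^\circ\preceq J$ for $g$.
\item In the remaining cases $u\notin J\setminus I$, so $A_{g'}(I,J)=A(I,J)$. This is isomorphic to $A(I^\circ,J^\circ)$, by (b) in the case $(0,1)$.
\end{itemize}
Take as a basis the morphisms with degree $0$ component $e_{I^\circ J^\circ}$. Composition can be read off in degree $0$, so these morphisms compose by the rule of $A_{g'}$. Thus $\bigoplus X_I$ is a tilting complex, and there is an equivalence $R_u$ with $R_uX_I\cong P_I$.

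Finally, let $\Z$ be closed under adding $u$, and let $I$ have type 2. The set $\Z$ meets $\{I^-,I\}$ in nothing, in $\{I\}$, or in the whole pair. We have $X_{I^-}=P_I$, and $X_{I^-},X_I$ generate the same subcategory as $P_{I^-},P_I$. Hence the $X_J$ with $J\in\tau_u\Z$ generate $\gen\Z$.
\end{proof}

\subsection{Rowmotion and the Serre functor}
Put $\D=D^b(J(Q))$, the category $\D_g$ for $g=0$.

\begin{prop}\label{prop:serre}
There are equivalences $\Phi_g:\D_g\to\D$, unique up to $\approx$, such that $\Phi_0=\mathrm{id}$ and $\Phi_{g+1_u}R_u\approx\Phi_g$. They satisfy $\Phi_{g+1}\approx\nu^{-1}\Phi_g$.
\end{prop}
\begin{proof}
Let $g\le g'$ be distinct slopes. Among the $u$ with $g(u)<g'(u)$, keep those with $g(u)$ least, and choose one that is maximal in $Q$. Then $g+1_u$ is a slope. So one can travel from $g$ to $g'$ by reflections.

Suppose that two routes begin with $u\ne v$. Then $u$ and $v$ are not adjacent, and $g+1_u+1_v$ is a slope. Neither of the toggles $\tau_u,\tau_v$ affects whether the other element can be added. So $R_uR_v$ and $R_vR_u$ both send $\gen\Z$ to $\gen{\tau_u\tau_v\Z}$ for every up-set $\Z$, and Lemma~\ref{lem:rigid} gives $R_uR_v\approx R_vR_u$. By induction on $\sum(g'-g)$, the composite along a route is independent of the route up to $\approx$. Define $\Phi_g$ by travelling from $g$ up to a large constant slope, and then back down to $0$.

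The families $\Phi_{g+1}$ and $\nu^{-1}\Phi_g$ satisfy the same recurrence, so it suffices to compare them at $g=0$. Let $R:\D\to\D$ be the composite from $0$ to $1$. It reflects once at each element, from top to bottom, which is the order of the toggles in rowmotion. We must show that $R\approx\nu$. Every up-set is a union of principal ones, so by Lemma~\ref{lem:rigid} it suffices to consider $\Z=\{I:I\supseteq K\}$ for an ideal $K$.

For a filter $F$ of $Q$, put
\[\Z_F=\{I:K\setminus F\subseteq I,\text{ and no maximal element of $I$ lies in }K\cap F\}.\]
If $u$ is maximal in $Q\setminus F$, then $\Z_F$ is closed under adding $u$, and $\tau_u\Z_F=\Z_{F\cup u}$. Since $\Z_\emptyset=\Z$, we get $R\gen\Z=\gen{\Z_Q}$.

Now pull modules back along the map $J(Q)\to J(Q\setminus K)$, $I\mapsto I\setminus K$. The indecomposable projectives pull back to the $P_I$ with $I\in\Z_Q$. The indecomposable injectives pull back to the injectives $\nu P_I$ with $I\in\Z$. Each of the two families generates $D^b(J(Q\setminus K))$, so $\nu\gen\Z=\gen{\Z_Q}$ as well.
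\end{proof}

In particular, every $A_g$ is derived equivalent to the incidence algebra of $J(Q)$.

\subsection{Rules for tableaux}\label{sub:rules}
Return to the setting of Section~\ref{sub:tab}, where $J(Q)=\Inc^q(\lambda)$. Let $c=(c_1,\dots,c_{q-1})$ be a slope on the chain $[q-1]$. Then $g_c(p,i)=c_i-\rk p$ is a slope on $Q$. For $\Z\subseteq\Inc^q(\lambda)$, put
\[\gen\Z_c=\Phi_{g_c}\gen\Z\subseteq\D .\]
Theorem~\ref{thm:reflect}, applied to each element of a layer in turn, and Proposition~\ref{prop:serre} give the following rules.
\begin{enumerate}
\item[(R1)] If $c$ and $c+1_i$ are slopes and $\Z$ is closed under raising an $i$, then $\gen\Z_c=\gen{\BK_i\Z}_{c+1_i}$.
\item[(R2)] $\gen\Z_{c+1}=\nu^{-1}\gen\Z_c$.
\item[(R3)] Let $E\subseteq[q-1]$. If membership in $\Z$ is unaffected by toggles outside the layers in $E$, then $\gen\Z_c$ depends only on $c|_E$.
\end{enumerate}
For (R3), note that two slopes agreeing on $E$ are both reached from their minimum by raising coordinates outside $E$, and apply (R1). We write $\mathbf j$ for the constant slope $(j,\dots,j)$, and put $\iota=(1,2,\dots,q-1)$.

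\section{Patterns in Increasing Tableaux}\label{sec:patterns}

\subsection{Rectangular patterns}
Let $Y$ be a finite convex subset of the poset $\mathbb Z^2$, and let $T$ be an increasing tableau on $Y$. The box $(i,j)$ lies in row $i$ and column $j$.

\begin{definition}
An \emph{$s\times t$ pattern} of $T$ on labels $w_1<\dots<w_{s+t-1}$ is a map $f:[s]\times[t]\to Y$ satisfying the following whenever the terms are defined:
\begin{enumerate}
\item[(P1)] $T(f(\alpha,\beta))=w_{\alpha+\beta-1}$;
\item[(P2)] $\row f(\alpha,\beta)<\row f(\alpha+1,\beta)$ and $\col f(\alpha,\beta)<\col f(\alpha,\beta+1)$;
\item[(P3)] $\row f(\alpha,\beta+1)<\row f(\alpha+1,\beta)$.
\end{enumerate}
\end{definition}

The two boxes in (P3) have the same label. They are therefore incomparable, and $\col f(\alpha+1,\beta)<\col f(\alpha,\beta+1)$.

\begin{lemma}\label{lem:pattern}
Let $w=\{w_1<\dots<w_{s+t-1}\}$. Suppose that $w_k=i$, that $i+1\notin w$, and that $w\cup\{i+1\}$ is an interval. Let $w'$ be obtained by replacing $i$ with $i+1$. Then $T$ has an $s\times t$ pattern on $w$ if and only if $\BK_iT$ has one on $w'$.
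\end{lemma}
\begin{proof}
Rotating by $180^\circ$ and negating the labels exchanges the two implications, so we prove only the forward one. Let $f$ be a pattern on $w$, and put $\mu=\{y\in Y:T(y)\le i+1\}$. We will change $f$ only on the cells with $\alpha+\beta-1=k$. For such a cell put
\[y=f(\alpha,\beta),\qquad y'=f(\alpha,\beta+1),\qquad y''=f(\alpha+1,\beta).\]
The boxes $y'$ and $y''$ have label $i+2$ if they exist. Omit below any term that does not exist. Let
\[z=\big(\max(\row y,\row y'),\ \max(\col y,\col y'')\big).\]
If $\row z=\row y'$, then $y\le z<y'$ by (P2) and (P3). If $\col z=\col y''$, then likewise $y\le z<y''$. Otherwise $z=y$. In all cases $z\in\mu$, by convexity.

Let $f'(\alpha,\beta)$ be a maximal element of $\mu$ lying weakly above $z$. This box either equals $y$ and has no $i+1$ above it, or holds $i+1$ and has the entry $i$ at $y$ below it. In both cases it holds $i+1$ in $\BK_iT$. This gives (P1).

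Neither $f'(\alpha,\beta)\ge y'$ nor $f'(\alpha,\beta)\ge y''$ is possible, since $y'$ and $y''$ have larger labels. As $f'(\alpha,\beta)\ge z$, it follows that
\[\row y'\le\row f'(\alpha,\beta)<\row y'',\qquad \col y''\le\col f'(\alpha,\beta)<\col y'.\]
Together with $f'(\alpha,\beta)\ge y$, this gives (P2). For two neighbouring changed cells it also gives
\[\row f'(\alpha,\beta+1)<\row f(\alpha+1,\beta+1)\le\row f'(\alpha+1,\beta),\]
which is (P3).
\end{proof}

\subsection{Moving a window}
Let $\lambda$ be a graded Young diagram, ordinary or shifted. In the shifted case, reflect each tableau across the main diagonal to obtain a symmetric tableau on an ordinary diagram, and look for patterns there. This doubling commutes with $\BK_i$.

A \emph{window} is a set of labels $w_1<\dots<w_r$. A \emph{window property} $\Pi$ is a statement built with ``and'' and ``or'' from statements of the form ``there is an $s\times t$ pattern on $w_{d+1},\dots,w_{d+s+t-1}$''. Every window property is monotone: giving a window label to a box that had none cannot destroy it. For $0\le j\le q-r$, let $\Y_j(\Pi)$ be the set of tableaux in which $\Pi$ holds on the window $\{j+1,\dots,j+r\}$. Let $\N_j(\Pi)$ be its complement.

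\begin{prop}\label{prop:move}
Let $\Pi$ be a window property on $r$ labels, and let $0\le j<q-r$.
\begin{enumerate}
\item The map $\BK_{j+1}\cdots\BK_{j+r}$ sends $\N_j$ onto $\N_{j+1}$, and $\nu\gen{\N_j}_\zero=\gen{\N_{j+1}}_\zero$.
\item We have $\gen{\Y_{j+1}}_{\iota-(j+1)}=\gen{\Y_j}_{\iota-j}$.
\end{enumerate}
\end{prop}
\begin{proof}
By (R3), the subcategories $\gen{\N_j}_c$ and $\gen{\Y_j}_c$ depend only on the $c_i$ with $j\le i\le j+r$.

(1) Start from the slope with $c_i=0$ for $i\le j+r$ and $c_i=1$ for $i>j+r$. Raise the coordinates $j+r,\dots,j+1$ in this order. Just before coordinate $i$ is raised, the window is $\{j+1,\dots,j+r+1\}\setminus\{i+1\}$. Raising an $i$ takes a box out of the window, so the set where $\Pi$ fails is closed under it. By Lemma~\ref{lem:pattern}, $\BK_i$ carries this set to the set where $\Pi$ fails on the next window. Now (R1) gives $\gen{\N_j}_\zero=\gen{\N_{j+1}}_{\mathbf 1}$, and (R2) finishes the proof.

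(2) Start from $c_i=\max(0,i-j-1)$, and raise the coordinates $j+1,\dots,j+r$ in this order. Just before coordinate $i$ is raised, the window is $\{j+1,\dots,j+r+1\}\setminus\{i\}$. Raising an $i$ now puts a box into the window, so the set where $\Pi$ holds is closed under it. Apply Lemma~\ref{lem:pattern} and (R1) as before. The final slope equals $i-j$ for $j\le i\le j+r$.
\end{proof}

\section{The Rectangle and the Trapezoid}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
If $a=1$, the two posets coincide. Assume $a\ge2$, and use the notation of Section~\ref{sub:phi}. Put $k=a-1$, so that $r=2k-1$. Put $\ell=m+a+b-1$ and $q=r+\ell$. We work in $\Inc^q(\Lambda)$ with two properties of a window of $r$ labels:
\begin{itemize}
\item $\Pi_1$: there is a $k\times k$ pattern on the whole window;
\item $\Pi_2$: $\Pi_1$ holds, and there is a $1\times(k+1)$ pattern on some $k+1$ consecutive labels of the window.
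\end{itemize}
Then $\N_j(\Pi_1)\subseteq\N_j(\Pi_2)$. Let $\X_j$ be the difference of these two sets. By Proposition~\ref{prop:move}(1), we have $\sigma\X_0=\X_\ell$, and $\nu^\ell$ induces an equivalence
\begin{equation}\label{eq:quot}
\gen{\N_0(\Pi_2)}_\zero\big/\gen{\N_0(\Pi_1)}_\zero\ \simeq\ \gen{\N_\ell(\Pi_2)}_\zero\big/\gen{\N_\ell(\Pi_1)}_\zero .
\end{equation}

We first identify $\X_0$. The double of $\Delta$ is the $k\times k$ square. In a $k\times k$ pattern on $1,\dots,r$, the box $f(k,k)$ lies weakly above $(k,k)$ and has label $2k-1$. So $\Pi_1$ holds exactly when the tableau $U$ equals the rank on $\Delta$. Assume this, and put $t=U(1,k+1)$, the least entry outside $\Delta$.

If $t>r$, no box in a column beyond $k$ has a window label, and $\Pi_2$ fails. If $t\le r$, then $1\le t-k<k$. Row $t-k$ of the square carries the labels $t-k,\dots,t-1$. Together with the box $(1,k+1)$ it forms a $1\times(k+1)$ pattern, so $\Pi_2$ holds. Therefore
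\[\X_0=\{\widehat T:T\in\Inc^\ell(\R(a,b))\}.\]
This is an interval of $\Inc^q(\Lambda)$, isomorphic to $\PP^m(\R(a,b))$.

Next we identify $\X_\ell=\sigma\X_0$. By Theorem~\ref{thm:HPPW}, in every member of $\X_\ell$ the entries at most $\ell$ fill $\T(a,b)$. Membership in $\X_\ell$ depends only on the entries greater than $\ell$. So $\X_\ell$ is a disjoint union of copies of $\Inc^\ell(\T(a,b))$, one for each filling of $\Lambda\setminus\T(a,b)$ that occurs. Since $|\X_\ell|=|\X_0|=|\Inc^\ell(\T(a,b))|$, exactly one filling occurs. Hence $\X_\ell$ is an interval of $\Inc^q(\Lambda)$, isomorphic to $\PP^m(\T(a,b))$.

By Lemma~\ref{lem:quot}, the two sides of \eqref{eq:quot} are equivalent to $\gen{\X_0}_\zero$ and $\gen{\X_\ell}_\zero$. For an interval $\X=[I,J]$, the category $\gen\X_\zero$ is the derived category of the algebra of a slope on $J\setminus I$. By Proposition~\ref{prop:serre}, it is equivalent to $D^b(\X)$. Thus $D^b(\X_0)\simeq D^b(\X_\ell)$, as required.
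\end{proof}

\section{Periodicity of the Serre Functor}\label{sec:period}

By the Main Theorem, the trapezoid case of Theorem~\ref{thm:CY} reduces to the rectangle. So in this section $\lambda$ is a rectangle or a staircase. Let $\delta$ be the identity for a rectangle and transposition for a staircase. The constructions of Section~\ref{sec:toggles} are canonical up to $\approx$, so $\delta\gen\Z_c=\gen{\delta\Z}_c$. Put
\[\Psi=\delta\,\nu^{q+1}.\]
Our goal is to show that $\Psi$ is a shift. Call a set $\Z\subseteq\Inc^q(\lambda)$ \emph{stable} if $\Psi\gen\Z_\zero=\gen\Z_\zero$. We first find a few stable sets. We then show that the number of labels may be increased at will, and finally that the stable sets we found force all the others.

\subsection{Windows of one and two labels}
Let $O$, $H$ and $V$ be the properties of containing a $1\times1$, a $1\times2$ and a $2\times1$ pattern. Thus $O$ says that a label occurs. Property $H$ says that the larger of two labels occurs in a later column than some occurrence of the smaller, and $V$ says the same for rows. Put $\Pi^*=\Pi$, except that $H^*=V$ and $V^*=H$ when $\lambda$ is a staircase. Assume $q\ge3$.

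\begin{lemma}\label{lem:rim}
Let $\Pi\in\{O,H,V\}$ have $r$ labels. Then
\[\gen{\N_{q-r}(\Pi^*)}_\zero={}^\perp\gen{\Y_{q-r}(\Pi)}_{\iota-(q-r)}.\]
\end{lemma}
\begin{proof}
Write $\Y=\Y_{q-r}(\Pi)$ and $\N=\N_{q-r}(\Pi^*)$. If $\Pi=O$ or $\lambda$ is a rectangle, then $\Y$ is an up-set determined by layer $q-r$. For example, $H$ holds in $\R(a,b)$ exactly when $T(a,b-1)>q-2$. In these cases the lemma follows from (R3) and (D2).

Now let $\lambda$ be a staircase and let $r=2$. By (R3), we may replace $\iota-(q-2)$ with $c=\zero+1_{q-1}$. Let $P_T$ and $P'_T$ be the images in $\D$ of the projectives for the slopes $\zero$ and $c$.

Let $\W$ be the set of tableaux in which some non-maximal box holds $q-1$. It is an up-set determined by layer $q-2$, so $\gen\W_c=\gen\W_\zero$. Every tableau in $\W$ satisfies both $H$ and $V$ on $\{q-1,q\}$. In a tableau outside $\W$, all entries $q-1$ and $q$ lie in maximal boxes. There $\BK_{q-1}$ interchanges these entries, and so interchanges $H$ and $V$.

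\emph{Claim.} If $T,T'\notin\W$ and $\Hom^\bullet(P_T,P'_{T'})\ne0$, then $T$ agrees with $\BK_{q-1}T'$ at every box $p$ with $T'(p)\ge q-1$.

Suppose that $T'(p)=q-1$. By (R1), $P'_{T'}$ lies in $\gen\Z_\zero$ for the up-set $\Z=\{U:U(p)=q\}$. Hence $T(p)=q$. Suppose instead that $T'(p)=q$. The same argument with $\{U:U(p)\ge q-1\}$ gives $T(p)\ge q-1$. If $T(p)=q$, apply (R1) to $\{U\notin\W:U(p)=q\}$. It shows that $P_T$ is generated by objects $P'_U$ with $U(p)=q-1$. None of these maps to a shift of $P'_{T'}$, because $T'\not\le U$. So $T(p)=q-1$, and the claim is proved.

Take $T\in\N$, so that $T\notin\W$, and take $T'\in\Y$. If $T'\in\W$, then $\Hom^\bullet(P_T,P'_{T'})=0$ by (D2). If $T'\notin\W$, a nonzero morphism would give $T$ the property $\Pi^*$, by the claim. Hence $\gen\N_\zero\subseteq{}^\perp\gen\Y_c$.

It remains to see that $\gen\N_\zero$ and $\gen\Y_c$ generate $\D$. Let $\mathcal F$ be the set of tableaux with a prescribed placement of the entries at most $q-2$. Then $\gen{\mathcal F}_\zero=\gen{\mathcal F}_c$ by (R1). If $\mathcal F$ meets $\W$, it lies in $\Y$. Otherwise, identify $\gen{\mathcal F}_\zero$ with a derived category as in (D1). By the claim, $P'_{T'}$ is supported at the single vertex $\BK_{q-1}T'$ for each $T'\in\mathcal F$, so it is a nonzero sum of shifts of the simple there. Since $\BK_{q-1}(\mathcal F\cap\Y)=\mathcal F\setminus\N$, fact (D1) shows that $\gen{\mathcal F\cap\N}_\zero$ and $\gen{\mathcal F\cap\Y}_c$ generate $\gen{\mathcal F}_\zero$.
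\end{proof}

\begin{prop}\label{prop:stable}
For $\Pi\in\{O,H,V\}$, all the sets $\N_j(\Pi)$ are stable.
\end{prop}
\begin{proof}
Put $\mathcal A(\Pi)=\gen{\N_0(\Pi)}_\zero$. The set $\Y_0(\Pi)$ is defined by $T(1,1)\le1$, by $T(1,2)\le2$ or by $T(2,1)\le2$, and is empty if the box is absent. So it is a down-set determined by layer $r$. By (R3), (D2) and (R2),
\[\gen{\Y_0(\Pi)}_\iota=\gen{\Y_0(\Pi)}_{\mathbf r}={}^\perp\big(\nu^{-r}\mathcal A(\Pi)\big).\]
Now apply Proposition~\ref{prop:move}(1), Lemma~\ref{lem:rim}, Proposition~\ref{prop:move}(2) and (D3) in turn:
\[\nu^{q-r}\mathcal A(\Pi^*)=\gen{\N_{q-r}(\Pi^*)}_\zero={}^\perp\gen{\Y_{q-r}(\Pi)}_{\iota-(q-r)}={}^\perp\gen{\Y_0(\Pi)}_\iota=\nu^{-r-1}\mathcal A(\Pi).\]
Since $\delta\mathcal A(\Pi)=\mathcal A(\Pi^*)$, the functor $\Psi$ preserves $\mathcal A(\Pi^*)$. It commutes with $\nu$, so it also preserves $\gen{\N_j(\Pi^*)}_\zero=\nu^j\mathcal A(\Pi^*)$.
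\end{proof}

\subsection{Adding a label}
In this subsection, primed symbols refer to $\Inc^q(\lambda)$ and unprimed ones to $\Inc^{q+1}(\lambda)$. For $\Z\subseteq\Inc^q(\lambda)$, let $\Z+1$ be obtained by adding $1$ to every entry. The next lemma is a relative of the paracyclic structure on higher Auslander algebras of type $A$ found in \cite{DJW19}.

\begin{lemma}\label{lem:add}
There is a fully faithful functor $B:\D'\to\D$ such that $B\gen\Z'_\zero=\gen{\Z+1}_\zero$ for all $\Z$, and $\Psi B\approx B\Psi'$.
\end{lemma}
\begin{proof}
Both $\Inc^q(\lambda)+1$ and $\Inc^q(\lambda)$ are intervals of $\Inc^{q+1}(\lambda)$. Let $d$ be a slope on $[q-1]$ and let $n$ be an integer. Whenever $(n,d)$ or $(d,n)$ is a slope on $[q]$, fact (D1) gives a fully faithful functor $B_n$ or $C_n$ with
\[B_n\gen\Z'_d=\gen{\Z+1}_{(n,d)},\qquad C_n\gen\Z'_d=\gen\Z_{(d,n)}\qquad\text{for all }\Z.\]
Up to $\approx$, these functors do not depend on $d$. Indeed, if a coordinate of $d$ is raised, then (R1) shows that the old and new functors agree on $\gen\Z'_d$ for every up-set $\Z$, and Lemma~\ref{lem:rigid} applies. In the same way, (R2) gives
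\begin{equation}\label{eq:C}
C_{n+1}\approx\nu^{-1}C_n\nu'.
\end{equation}

Start from the slope $(0,1,\dots,q-1)$ and any set $\Z+1$. Raise the coordinates $1,\dots,q$ in this order. When coordinate $i$ is raised, the label $i$ is absent from every tableau in the current set. So (R1) applies, and $\BK_i$ changes every $i+1$ to $i$. We end with the set $\Z$ and the slope $(1,\dots,q)$. Taking $d=(1,\dots,q-1)$ gives
\begin{equation}\label{eq:BC}
B_0\approx C_q .
\end{equation}

Next let $\Z$ be a down-set of $\Inc^q(\lambda)$, and so also of $\Inc^{q+1}(\lambda)$. Start from the slope $\zero$ and the complement $\overline\Z$ in $\Inc^{q+1}(\lambda)$. Raise the coordinates $q,\dots,1$ in this order. When coordinate $i$ is raised, the current set contains every tableau in which $i+1$ occurs, so (R1) applies. We obtain $\gen{\overline\Z}_\zero=\gen{\overline{\Z+1}}_{\mathbf 1}$. By (D2), (D3) and (R2),
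\[\nu^2C_0\gen\Z'_\zero=\nu\big(\gen{\overline\Z}_\zero^{\,\perp}\big)=\gen{\overline{\Z+1}}_\zero^{\,\perp}.\]
For the slope $\zero$, the right side is generated by the simples $S_{T+1}$ with $T\in\Z$. Likewise $\nu'\gen\Z'_\zero$ is generated by the simples $S_T$ with $T\in\Z$. For this slope $B_0$ is extension by zero, since $\Inc^q(\lambda)+1$ is an up-set. So it sends $S_T$ to $S_{T+1}$. Lemma~\ref{lem:rigid} now gives $\nu^2C_0\approx B_0\nu'$.

Combining this with \eqref{eq:BC} and \eqref{eq:C}, we find
\[\nu^{q+2}B_0\approx\nu^{q+2}C_q\approx\nu^2C_0(\nu')^q\approx B_0(\nu')^{q+1}.\]
Finally $\delta B_0\approx B_0\delta$ by Lemma~\ref{lem:rigid}. Take $B=B_0$.
\end{proof}

\subsection{From standard tableaux to all tableaux}
We now use only the slope $\zero$, and drop it from the notation. Its steep edges are the edges $(p',i+1)\lessdot(p,i)$. Hence
\begin{equation}\label{eq:prec}
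T\preceq T'\iff T\le T'\text{ and }T'(p)<T(p')\text{ for all }p\lessdot p'.
\end{equation}
By (D1), intersections of stable sets are stable. By (D2), if $\Z'\subseteq\Z$ are stable and $\Z'$ is an up-set of $\Z$, then $\Z\setminus\Z'$ is stable.

Let $\mathcal V_i=\N_{i-1}(O)$ be the set of tableaux in which $i$ does not occur. Let $\pi_i$ be the right adjoint of the inclusion of $\gen{\mathcal V_i}$. Since $\mathcal V_i$ is stable, $\pi_i$ commutes with $\Psi$.

Let $\theta_iT$ be obtained from $T$ by changing every $i$ to $i+1$, and suppose that it is an increasing tableau. Then \eqref{eq:prec} shows that $T\preceq\theta_iT$. It also shows that $T\preceq T'$ is equivalent to $\theta_iT\preceq T'$ for $T'\in\mathcal V_i$. Therefore
\begin{equation}\label{eq:merge}
\pi_iP_T\cong P_{\theta_iT}.
\end{equation}
So $\theta_i$ takes any stable set on which it is defined to a stable set.

\begin{lemma}\label{lem:standard}
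Let $q\ge\max(3,|\lambda|)$. Let $U$ be a standard tableau whose shape $\mu\subseteq\lambda$ has $k\ge1$ boxes. Then the set $\Z_U$ of tableaux whose entries at most $k$ form $U$ is stable.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, the set $\Z_U$ is the complement of the stable up-set $\mathcal V_1$. Suppose that the lemma holds for some $k<|\lambda|$. For a family $\mathcal C$ of sets of boxes, put
\[\Z_U(\mathcal C)=\{T\in\Z_U:T^{-1}(k+1)\in\mathcal C\}.\]

We first show that the stability of $\Z_U(\mathcal C)$ depends only on $\mathcal C$ and $\mu$. Any two standard tableaux of shape $\mu$ are connected by exchanges of consecutive entries in incomparable boxes. So let $U'$ be obtained from $U$ by exchanging $i$ and $i+1$. The map $\theta_i$ is defined and injective on each of $\Z_U$ and $\Z_{U'}$, and it sends them onto the same stable set $\Z''$. On each of these three sets, the relation \eqref{eq:prec} depends only on the entries outside $\mu$. By \eqref{eq:merge}, $\pi_i$ therefore restricts to equivalences
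\[\gen{\Z_U}\longrightarrow\gen{\Z''}\longleftarrow\gen{\Z_{U'}},\]
and these commute with $\Psi$. They send $\gen{\Z_U(\mathcal C)}$ and $\gen{\Z_{U'}(\mathcal C)}$ to the same subcategory. So one of the two sets is stable exactly when the other is.

Let $y$ be a maximal box of $\mu$, and choose $U$ with $U(y)=k$. By Proposition~\ref{prop:stable}, $\Z_U\cap\N_{k-1}(H)$ is stable. It consists of the $T\in\Z_U$ with no entry $k+1$ in a column beyond that of $y$. By the previous paragraph, this condition defines a stable subset of $\Z_U$ for \emph{every} standard $U$ of shape $\mu$. Using $V$ gives the same conclusion for rows.

Now fix $U$, and let $p\in\lambda$ be a box that can be added to $\mu$. Addable boxes and maximal boxes alternate along the boundary of $\mu$. Applying the two conditions above to the maximal boxes on either side of $p$ shows that
\[\{T\in\Z_U:T^{-1}(k+1)\subseteq\{p\}\}\]
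is stable. Inside this set, $\Z_U\cap\mathcal V_{k+1}$ is a stable up-set. Its complement is therefore stable, and it is the set attached to $U$ extended by the entry $k+1$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Fix $q=m+\rho$ and put $N=|\lambda|$. We first work with $q+N$ labels. By Lemma~\ref{lem:standard}, $\{U\}$ is stable for every standard tableau $U$ of shape $\lambda$.

Given $T\in\Inc^q(\lambda)$, choose a standard $U$ such that $T(p)<T(p')$ implies $U(p)<U(p')$. Increase the entry $N$ of $U$, one step at a time, until it reaches its value in $T+N$. Then do the same with the entries $N-1,\dots,1$. Each step is some $\theta_i$, and each produces an increasing tableau. Hence $\{T+N\}$ is stable.

Applying Lemma~\ref{lem:add} $N$ times, we see that $\{T\}$ is stable with $q$ labels. This holds for every $T$, so every subset of $\Inc^q(\lambda)$ is stable. By Lemma~\ref{lem:rigid}, $\Psi$ is a shift.

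To find the shift, we work in the incidence algebra of $J(Q)$. The poset $Q$ is graded with $q-1$ ranks. Let $Q_j$ be its $j$th rank, and let $I_j$ be the union of the first $j$ ranks. The simple $S_{I_j}$ has a Koszul resolution by the projectives $P_{I_j\cup E}$, for $E\subseteq Q_{j+1}$. Apply $\nu$ and evaluate at an ideal $J$. The result is a Koszul complex on the sets $E$ with $J\subseteq I_j\cup E$, which is exact unless $J=I_{j+1}$. Thus
\[\nu S_{I_j}\cong S_{I_{j+1}}[\,|Q_{j+1}|\,],\qquad\text{and so}\qquad \nu^{q-1}S_\emptyset\cong S_Q[\,|Q|\,].\]
Moreover $S_Q=P_Q$, $\nu P_Q\cong P_\emptyset$ and $\nu P_\emptyset\cong S_\emptyset$. Hence $\Psi S_\emptyset\cong S_\emptyset[\,|Q|\,]$, and
\[\nu^{m+\rho+1}\cong\delta\,[\,m|\lambda|\,].\]
We have $\rho=a+b-1$ for $\R(a,b)$ and $\rho=n$ for $\St(n)$. The statement for $\T(a,b)$ follows from the Main Theorem.
\end{proof}

\section{Remaining Questions}\label{sec:questions}

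\subsection{The other doppelg\"anger pairs}
There are two more kinds of minuscule doppelg\"anger pairs in \cite{HPPW}, and we have not treated them. The harder one matches a shifted staircase with the root poset of type $H_3$, and its bijection takes place inside the minuscule poset of type $E_7$. The results of Section~\ref{sec:toggles} apply there unchanged. What is missing is an analogue of Lemma~\ref{lem:pattern}, whose proof uses convexity in $\mathbb Z^2$.

\subsection{Coxeter polynomials}
Chapoton's proposal \cite{Cha25} predicts more than periodicity. It asserts that the eigenvalues of the Coxeter matrix are governed by the $q$-analogue of the product formula for $|\PP^m(\lambda)|$, and that the derived category is the Fukaya--Seidel category of a quasi-homogeneous singularity. We prove neither statement. By the Main Theorem, each of them holds for $\T(a,b)$ if and only if it holds for $\R(a,b)$.

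\end{document}
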